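\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\st}{{\star}}
\newcommand{\br}{{\,\vert\,}}

\title{A short proof of the Browder--Novik theorem on generalized
balanced Cohen--Macaulay complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Browder and Novik characterized the $h$-vectors of full-dimensional
Cohen--Macaulay subcomplexes of a skeleton of a join of skeleta of
simplices. A short proof of their theorem is given. It uses no generic
initial ideals, quotes no Macaulay-type compression theorem, and reads the
required shelling off a diagram of stars and bars. The proof is valid over
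every field, which answers a question from their paper.
\end{abstract}

\section{Introduction}

The $f$-vector of a simplicial complex records the number of its faces in
each dimension. Which vectors occur if the complex is Cohen--Macaulay (CM)
and each face may use only a limited number of vertices of each color?

With no restriction on colors the answer is due to Stanley \cite{St77}. For
balanced complexes it was found by Stanley \cite{St79} and by Bj\"orner,
Frankl, and Stanley \cite{BFS}, and for subcomplexes of joins of boundaries
of simplices by Novik \cite{Nov} and Browder \cite{Br}. Browder and Novik
\cite{BN} then proved one theorem that covers both families. Babson and
Novik \cite{BaN} gave another proof of the balanced case, and Biermann and
Van Tuyl \cite{BVT} gave a direct construction for completely balanced
complexes. We know of no proof of the general theorem other than the
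original one. The purpose of this note is to give a simpler one.

The following notation is fixed throughout. Let $d$, $a_1,\dots,a_m$, and
$n_1,\dots,n_m$ be positive integers with $n_i\ge a_i$ and $\sum a_i\ge d$.
Let $V$ be the disjoint union of sets $V_1,\dots,V_m$ with $|V_i|=n_i$, and
put
\[
\Lambda_d=\{\sigma\subseteq V \ :\ |\sigma|\le d,\ \
|\sigma\cap V_i|\le a_i \text{ for } 1\le i\le m\}.
\]
This is the $(d-1)$-skeleton of the join of the $(a_i-1)$-skeleta of the
simplices on the sets $V_i$. Next, let $X$ be the disjoint union of sets of
variables $X_0,X_1,\dots,X_m$, where $|X_0|=(\sum a_i)-d$ and
$|X_i|=n_i-a_i$ for $i\ge1$. Write $\deg_i\mu$ for the degree of a monomial
$\mu$ in the variables of $X_i$, and put
\[
S=\{\text{monomials $\mu$ on $X$} \ :\ \deg\mu\le d,\ \
\deg_i\mu\le a_i \text{ for } 1\le i\le m\}.
\]
The remaining terms in the theorem are defined in Section 2.

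\begin{theorem}[Browder--Novik, for $\field=\Q$]\label{main}
For any field $\field$ and any $h=(h_0,\dots,h_d)\in\Z^{d+1}$, the
following conditions are equivalent:
\begin{enumerate}
\item some $(d-1)$-dimensional $\field$-CM subcomplex of $\Lambda_d$ has
$h$-vector $h$;
\item some $(d-1)$-dimensional shellable subcomplex of $\Lambda_d$ has
$h$-vector $h$;
\item some multicomplex $M\subseteq S$ has $F$-vector $h$;
\item some $(0)$-compressed multicomplex $M\subseteq S$ has $F$-vector $h$.
\end{enumerate}
\end{theorem}

\noindent
Whether $1\to3$ holds in positive characteristic was asked in
\cite[Question 3.3]{BN}.

As in \cite{BFS,BN}, we prove $1\to3\to4\to2\to1$, the last implication
being the standard fact that shellable complexes are CM. Section 2 collects
the textbook material we need.

In Section 3 we prove $1\to3$ by taking the standard monomials of an
Artinian reduction, as is done in \cite{St79,Nov,BN}. Choosing the system
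of parameters in two stages makes the block matrices, determinant
expansions, and generic initial ideals of \cite{BN} unnecessary.

In Section 4 we prove $3\to4$ by the fiberwise compression of
\cite{BFS,BN}. At this point \cite{BN} quotes a theorem of Mermin and Peeva
\cite{MP}. We prove the case that is needed, Macaulay's theorem included,
by a short induction.

Sections 5 and 6 contain $4\to2$, the longest step in \cite{BN}. Our map
from monomials to facets is the map $\Psi$ of \cite[Section 6]{BN}, which
extends one from \cite{BFS}. What is new is its description by a diagram,
and the exchange of vertices that the diagram suggests. This exchange merely
deletes a power of one variable or transfers it to an earlier variable. As
a result, we need not shell $\Lambda_d$, show that the map is onto, or
compare facets with monomials in the reverse lexicographic order.

\section{Preliminaries}

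General references for this section are \cite{BH,St96}.

\medskip\noindent{\bf Complexes and multicomplexes.}
If a $(d-1)$-dimensional simplicial complex $\Delta$ has $f_{j-1}$ faces of
size $j$, then its \emph{$h$-vector} is given by
$\sum_j h_jt^j=\sum_j f_{j-1}t^j(1-t)^{d-j}$. A subcomplex of $\Lambda_d$
need not use every vertex. A \emph{multicomplex} is a nonempty set $M$ of
monomials that contains all divisors of its elements. For any set $A$ of
monomials, $A_k$ denotes the set of its elements of degree $k$. The
\emph{$F$-vector} of $M$ is $F(M)=(|M_0|,|M_1|,\dots)$, trailing zeros
being ignored.

\medskip\noindent{\bf Shellability.}
An ordering $\tau_1,\dots,\tau_s$ of the facets of a pure complex is a
\emph{shelling} if there are sets $R_j\subseteq\tau_j$ such that a subset
of $\tau_j$ lies in no earlier facet exactly when it contains $R_j$. In
that case $h_k$ is the number of $j$ with $|R_j|=k$, and the complex is CM
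over every field \cite[Section III.2]{St96}.

\medskip\noindent{\bf Stanley--Reisner rings.}
The ring $\field[\Delta]$ is the quotient of $\field[z_v:v\in V]$ by the
monomials whose supports are not faces of $\Delta$. We call $\Delta$
\emph{$\field$-CM} if this ring is Cohen--Macaulay. Field extension does
not affect this property, so we assume that $\field$ is infinite. Let
$\dim\Delta=d-1$. An \emph{l.s.o.p.} is a set $L$ of $d$ linear forms such
that $\field[\Delta]/(L)$ is a finite-dimensional vector space; these forms
are necessarily linearly independent. We use two facts.
\begin{itemize}
\item[(A)] If $\Theta$ is a set of linear forms and
$\field[\Delta]/(\Theta)$ is finite-dimensional, then the span of $\Theta$
contains an l.s.o.p. This is Noether normalization
\cite[Theorem 1.5.17]{BH} for the subalgebra generated by $\Theta$, over
which $\field[\Delta]$ is finite.
\item[(B)] If $\Delta$ is $\field$-CM and $L$ is an l.s.o.p., then
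$\field[\Delta]/(L)$ has Hilbert series $\sum_{j=0}^d h_jt^j$
\cite[Chapter II]{St96}.
\end{itemize}

\noindent{\bf Revlex order.}
Suppose the variables are totally ordered. For distinct monomials of equal
degree, $\mu$ \emph{precedes} $\nu$, written $\mu\succ\nu$, if the last
variable in which they differ has the smaller exponent in $\mu$.
Multiplication by a monomial preserves this order, and replacing a variable
by an earlier one produces an earlier monomial. The \emph{leading} monomial
of a nonzero homogeneous polynomial is its earliest one.
\begin{itemize}
\item[(C)] If $J\subsetneq\field[X]$ is a homogeneous ideal, then the
monomials that lead no homogeneous element of $J$ form a multicomplex and a
basis of $\field[X]/J$ \cite[Theorem 15.3]{Eis}.
\end{itemize}

Except in Section 3, we order $X$ by listing $X_0,X_1,\dots,X_m$ in turn. A
multicomplex $M\subseteq S$ is \emph{$(0)$-compressed} if the following
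holds for each $1\le i\le m$: whenever $\mu'\in S$ precedes some $\mu\in M$
and differs from it only in variables of $X_0\cup X_i$, we have
$\mu'\in M$.\footnote{The condition $\mu'\in S$ is tacit in \cite{BN}.
Without it, $S$ itself would not always be $(0)$-compressed.}

\section{From CM complexes to multicomplexes}

{\bf Proof outline.}
Let $\Delta\subseteq\Lambda_d$ be $\field$-CM of dimension $d-1$. We first
choose $a_i$ linear forms on each $V_i$, which is $\sum a_i$ forms in all,
and then choose an l.s.o.p.\ in their span. The $(\sum a_i)-d$ dimensions
left over account for the variables of $X_0$.

\begin{lemma}\label{forms}
For each $1\le i\le m$ there is a family $\Theta_i$ of $a_i$ linear forms
such that, in $\field[\Delta]/(\Theta_i)$,
\begin{enumerate}
\item[(a)] any $n_i-a_i$ of the variables $z_v$, $v\in V_i$, span all of
these variables;
\item[(b)] every monomial of degree $a_i+1$ in these variables is zero.
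\end{enumerate}
\end{lemma}

\begin{proof}[Proof of $1\to3$]
Let $\Theta=\bigcup\Theta_i$. By (b), the ring $\field[\Delta]/(\Theta)$ is
finite-dimensional, so by (A) the span of $\Theta$ contains an
l.s.o.p.\ $L$. Put $Q=\field[\Delta]/(L)$. The image of $\Theta$ in $Q$
spans a space of dimension at most $(\sum a_i)-d=|X_0|$. Define a graded
homomorphism $\pi:\field[X]\to Q$ by sending $X_0$ to a spanning family of
this space and, for $i\ge1$, sending $X_i$ to $n_i-a_i$ of the variables
$z_v$, $v\in V_i$. By (a), $\pi$ is onto.

Order $X$ so that $X_0$ comes last, and let $M$ be the multicomplex that
(C) assigns to $\ker\pi$. Then $F(M)=h(\Delta)$ by (B); in particular $M$
has no element of degree greater than $d$. Let $\mu$ be a monomial of
degree $a_i+1$ on $X_i$, where $i\ge1$. By (b), $\pi(\mu)$ lies in the
ideal generated by $\pi(X_0)$. Hence $\ker\pi$ contains a homogeneous
polynomial $\mu-g$ in which every term of $g$ involves a variable of $X_0$.
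Its leading monomial is $\mu$, so $\mu\notin M$. Therefore $M\subseteq S$.
\end{proof}

The lemma is proved by the usual argument that squarefree monomials span an
Artinian reduction; compare \cite[Lemma III.2.4]{St96}.

\begin{proof}[Proof of Lemma \ref{forms}]
Choose distinct scalars $c_v$, and let $\Theta_i$ consist of the forms
$\sum_{v\in V_i}c_v^{\,j}z_v$ for $0\le j<a_i$. All maximal minors of the
coefficient matrix are nonzero Vandermonde determinants, which gives (a).

For (b), use downward induction on the size of the support. A squarefree
monomial of degree $a_i+1$ vanishes because its support is not a face. Any
other monomial of this degree is divisible by some $z_v^2$ and omits at
least $n_i-a_i$ of the variables on $V_i$. By (a), one factor $z_v$ can be
replaced by a linear combination of omitted variables, and each resulting
monomial has larger support.
\end{proof}

\section{Compression}

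Let $T$ be a multicomplex, possibly infinite, on a finite ordered set of
variables. A subset $A\subseteq T$ is \emph{compressed in $T$} if every
$A_k$ is an initial segment of $T_k$. For any $A\subseteq T$, let $A^*$ be
the compressed subset of $T$ with $|A^*_k|=|A_k|$ for all $k$. Note that
$A\subseteq B$ implies $A^*\subseteq B^*$. We call $T$ \emph{Macaulay} if
$M^*$ is a multicomplex for every finite multicomplex $M\subseteq T$.

The \emph{rank} of a monomial is the number of monomials that precede it. A
finite multicomplex $M\subseteq T$ is \emph{minimal} if its sum of ranks is
least among the multicomplexes in $T$ with the same $F$-vector. Every
$F$-vector of a finite multicomplex in $T$ is attained by a minimal one, so
$3\to4$ is a consequence of the following statement.

\begin{theorem}\label{compress}
Every minimal multicomplex in $S$ is $(0)$-compressed.
\end{theorem}

We deduce it from two lemmas. For a set $Y$ of variables, the
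\emph{$Y$-fibers} of a multicomplex $M$ are the multicomplexes
\[
M[\nu]=\{\text{monomials $\mu$ on $Y$}\ :\ \mu\nu\in M\},
\]
where $\nu$ ranges over the elements of $M$ that involve no variable of
$Y$.

\begin{lemma}\label{fibers}
Let $U$ be a Macaulay multicomplex on $Y$. If all $Y$-fibers of $T$ are
compressed subsets of $U$, then so are all $Y$-fibers of every minimal
multicomplex $M\subseteq T$.
\end{lemma}

\begin{lemma}\label{macaulay}
Let $0\le r\le n$ and $a\ge0$. The multicomplex $T$ of all monomials on
$x_1\succ\dots\succ x_n$ that have degree at most $a$ in
$x_{r+1},\dots,x_n$ is Macaulay.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{compress}]
Fix $i\ge1$, let $Y=X_0\cup X_i$, and let $U$ consist of the monomials
$\mu$ on $Y$ with $\deg_i\mu\le a_i$. It is Macaulay by
Lemma \ref{macaulay}. The $Y$-fiber $S[\nu]$ consists of all elements of
$U$ of degree at most $d-\deg\nu$, so it is compressed in $U$. By
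Lemma \ref{fibers}, the $Y$-fibers of a minimal $M\subseteq S$ are
compressed in $U$. This is the condition required for the index $i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fibers}]
Put $M'=\bigcup_\nu\nu\cdot M[\nu]^*$, with compressions taken in $U$. Then
$F(M')=F(M)$, and $M'\subseteq T$ because
$M[\nu]^*\subseteq T[\nu]^*=T[\nu]$. Each $M[\nu]^*$ is a multicomplex.
Moreover, if $\nu'$ divides $\nu$, then $M[\nu]\subseteq M[\nu']$ and hence
$M[\nu]^*\subseteq M[\nu']^*$. Thus $M'$ is a multicomplex. If some fiber
of $M$ were not compressed, then $M'$ would have a smaller sum of ranks
than $M$.
\end{proof}

Lemma \ref{macaulay} is not new. For $r=n$ it is Macaulay's theorem
\cite{Mac}, and in general it follows from \cite[Theorem 4.1]{MP} or from
Shakin's work \cite{Sh}. Passing to a stable set and dropping one variable,
as we do below, is a familiar route to such results; see \cite{Gr,MP}.

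\begin{proof}[Proof of Lemma \ref{macaulay}]
{\bf Two variables.} We first check that the set $U$ of all monomials on
$x\succ y$ is Macaulay. Let $N\subseteq U$ be a multicomplex and $k\ge1$.
If $N_k=U_k$, then $N_{k-1}=U_{k-1}$. Otherwise pick $x^py^q\in U_k-N_k$.
Divide the elements of $N_k$ with $x$-exponent greater than $p$ by $x$, and
the others by $y$. This maps $N_k$ injectively into $N_{k-1}$, so
$|N_{k-1}|\ge|N_k|$. Since $N_k^*$ consists of the elements of $U_k$ with
$y$-exponent less than $|N_k|$, in both cases its divisors of degree $k-1$
lie in $N^*_{k-1}$.

\smallskip\noindent{\bf Stable sets.}
We now induct on $n$. For $n\le1$ every subset of $T$ is compressed, so let
$n\ge2$. Let $M\subseteq T$ be a finite multicomplex. As $M^*$ depends only
on $F(M)$, we may assume that $M$ is minimal.

Call a set of monomials \emph{stable} if it contains $x_1\mu/x_j$ whenever
it contains $\mu$ and $x_j$ divides $\mu$. A multicomplex is stable exactly
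when, for each $j>1$, its $\{x_1,x_j\}$-fibers are compressed in the set of
all monomials on $x_1,x_j$. Since $T$ is stable, Lemma \ref{fibers} and the
first step show that $M$ is stable. So is $M^*$, being a compressed subset
of the stable set $T$.

Fix $k\ge1$ with $M_k\ne\emptyset$, and put $A=M_k$ and $B=M^*_k$. Write
$\partial A$ for the set of divisors of degree $k-1$ of elements of $A$,
and $A^\circ$ for the set of elements of $A$ not divisible by $x_1$;
likewise for $B$. We must show that $\partial B\subseteq M^*_{k-1}$. By
stability, $\partial A=\{\nu:x_1\nu\in A\}$ and
$\partial B=\{\nu:x_1\nu\in B\}$, so
\[
|\partial A|=|A|-|A^\circ|,\qquad |\partial B|=|B|-|B^\circ|.
\]
Also $x_1T_{k-1}\subseteq T_k$: this is clear if $r\ge1$, while for $r=0$
we have $k\le a$ because $T_k\ne\emptyset$. Hence $\partial B$ is an
initial segment of $T_{k-1}$. As $|A|=|B|$ and
$\partial A\subseteq M_{k-1}$, it now suffices to prove that
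$|A^\circ|\le|B^\circ|$.

\smallskip\noindent{\bf Dropping $x_1$.}
Let $T'$ be the set of elements of $T$ not divisible by $x_1$. It is
Macaulay by induction. Setting $x_1=1$ gives an injection
$\mu\mapsto\bar\mu$ of $T_k$ into $T'$. The image $\bar A$ of $A$ is a
multicomplex, since $A$ is stable and $\bar\mu/x_j$ is the image of
$x_1\mu/x_j$. Its compression $N$ in $T'$ is therefore a multicomplex with
$|N|=|A|$ and $|N_k|=|A^\circ|$.

Suppose that $|A^\circ|>|B^\circ|$. Then there is an $\omega\in N_k$ with
$\omega\notin B$. Take any $\mu=x_1^e\bar\mu\in B$, so that
$\mu\succ\omega$, and put $\mu'=x_2^e\bar\mu$. We have $\mu'\in T'_k$: this
is clear if $r\ge2$, while for $r\le1$ we have $k=\deg\omega\le a$. Now
$\mu'$ agrees with $\mu$ in $x_3,\dots,x_n$. If it differs from $\omega$ in
one of these variables, then $\mu'\succ\omega$; if not, then $\mu'=\omega$.
Either way $\mu'\in N$, and hence $\bar\mu\in N$. So $N$ contains the
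injective image of $B\cup\{\omega\}$, which contradicts $|N|=|A|=|B|$.
\end{proof}

\section{From multicomplexes to shellable complexes}

Number the vertices $1,2,\dots,|V|$, going through $V_1,\dots,V_m$ in turn.
The \emph{weight} of a set of vertices is the sum of its elements. The
implication $4\to2$ rests on the next theorem, which is proved in
Section 6.

\begin{theorem}\label{map}
There are an injection $\mu\mapsto\tau(\mu)$ from $S$ to the set of
$d$-element faces of $\Lambda_d$, and subsets $R(\mu)\subseteq\tau(\mu)$ of
size $\deg\mu$, with the following properties.
\begin{enumerate}
\item[(a)] Among the $d$-element faces of $\Lambda_d$ that contain
$R(\mu)$, the face $\tau(\mu)$ is the unique one of least weight.
\item[(b)] For each $v\in R(\mu)$ there are a vertex $u<v$ and a monomial
$\mu'\in S$ such that $\tau(\mu')=(\tau(\mu)-\{v\})\cup\{u\}$. Here
$\mu'=\mu/x^k$ or $\mu'=\mu y^k/x^k$, where $k\ge1$ and, in the second
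case, the variables $y\succ x$ lie in a common set $X_0\cup X_i$.
\end{enumerate}
\end{theorem}

\begin{corollary}[$4\to2$]
If $M\subseteq S$ is a $(0)$-compressed multicomplex, then the complex with
facets $\tau(\mu)$, $\mu\in M$, is shellable and has $h$-vector $F(M)$.
\end{corollary}

\begin{proof}
List these facets by increasing weight, breaking ties arbitrarily. Let
$\mu\in M$ and $\gamma\subseteq\tau(\mu)$. If $\gamma$ contains $R(\mu)$,
then by (a) it lies in no earlier facet. If $\gamma$ misses some
$v\in R(\mu)$, then it lies in the set $\tau(\mu')$ from (b), which has
smaller weight. Moreover $\mu'\in M$: either $\mu'$ divides $\mu$, or it
precedes $\mu$ and differs from it only in $X_0\cup X_i$. So the list is a
shelling with the sets $R(\mu)$ in the role of the $R_j$. Since
$|R(\mu)|=\deg\mu$, the $h$-vector is $F(M)$.
\end{proof}

\section{The diagram of a monomial}

Picture $V$ as an array of cells whose $i$th row is $V_i$, with numbers
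increasing from left to right. Fix $\mu\in S$, and put $b_i=a_i-\deg_i\mu$
for $1\le i\le m$. If $x$ has exponent $e\ge0$ in $\mu$, let the
\emph{block} of $x$ be a bar followed by $e$ stars. Form the following
words.
\begin{itemize}
\item For $i\ge1$, the word $w_i$ consists of the blocks of the variables
of $X_i$, in order. Its length is $|X_i|+\deg_i\mu=n_i-b_i$.
\item The word $w_0$ consists of $d-\deg\mu$ \emph{initial} stars, followed
by the blocks of the variables of $X_0$, in order. Its length is
$d-\deg\mu+|X_0|+\deg_0\mu=\sum b_i$.
\end{itemize}
For $i\ge1$, write $w_i$ at the right end of row $i$. This leaves the first
$b_i$ cells of the row empty. Let $E$ be the set of all empty cells, and
write $w_0$ into $E$ in increasing order. The result is the \emph{diagram}
of $\mu$. Define $\tau(\mu)$ to be the set of cells that hold a star, and
$R(\mu)$ to be the set of cells that hold a star other than an initial one.

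\begin{example}
Let $(n_1,n_2,n_3)=(4,3,3)$, $(a_1,a_2,a_3)=(2,2,1)$, and $d=4$, as in the
running example of \cite{BN}. Write $X_0=\{t\}$, $X_1=\{p_1,p_2\}$,
$X_2=\{q\}$, and $X_3=\{r_1,r_2\}$. The diagram of $\mu=tp_2r_1$ is shown
on the left, with the cells of $E$ in brackets.
\[
\begin{array}{cccc}
{[\st]}&\br&\br&\st\\
{[\br]}&{[\st]}&\br&\\
\br&\st&\br&
\end{array}
\qquad\qquad\qquad
\begin{array}{cccc}
1&2&3&4\\
5&6&7&\\
8&9&10&
\end{array}
\]
Thus $\tau(\mu)=\{1,4,6,9\}$ and $R(\mu)=\{4,6,9\}$. Swapping the star in
cell $4$, $6$, or $9$ with the bar of its block gives the diagram of
$tp_1r_1$, $p_2r_1$, or $t^2p_2$, respectively. These are the three cases
in the proof below.
\end{example}

\begin{proof}[Proof of Theorem \ref{map}]
The diagram has $d$ stars, of which $\deg\mu$ are not initial. Row $i$ has
at least $n_i-a_i$ bars, hence at most $a_i$ stars, so $\tau(\mu)$ is a
face of $\Lambda_d$. For $i\ge1$, the word $w_i$ is the shortest final
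segment of row $i$ that contains $n_i-a_i$ bars, and $w_0$ is what remains.
Hence $\tau(\mu)$ determines $\mu$.

\smallskip
(a) Let $\sigma$ be a $d$-element face of $\Lambda_d$ containing $R(\mu)$.
The set $R(\mu)$ has at least $\deg_i\mu$ cells in row $i$, so
$\sigma-R(\mu)$ has at most $b_i$ cells there. Pushing the cells of
$\sigma-R(\mu)$ to the left end of their rows therefore yields a subset of
$E$ of size $d-\deg\mu$, and lowers the weight unless nothing moves. Among
the subsets of $E$ of this size, the first $d-\deg\mu$ cells form the
unique one of least weight, and this subset is $\tau(\mu)-R(\mu)$. So the
weight of $\sigma$ exceeds that of $\tau(\mu)$ unless $\sigma=\tau(\mu)$.

\smallskip
(b) Suppose that $v$ holds the $k$th star in the block of a variable
$x\in X_i$, where $0\le i\le m$. Let $u<v$ be the cell that holds the bar
of this block. Swap the contents of $u$ and $v$. In the word $w_i$, this
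moves $k$ stars from just after the bar of $x$ to just before it.

\smallskip\noindent{\bf Case 1:} $x$ is not the first variable of $X_i$.
The $k$ stars join the block of the preceding variable $y\in X_i$, and we
obtain the diagram of $\mu y^k/x^k$.

\smallskip\noindent{\bf Case 2:} $x$ is the first variable of $X_0$. The
$k$ stars become initial, and we obtain the diagram of $\mu/x^k$.

\smallskip\noindent{\bf Case 3:} $x$ is the first variable of $X_i$, and
$i\ge1$. Row $i$ now consists of its $b_i$ cells of $E$, then the $k$
stars, then the word $w_i$ of $\mu/x^k$. Add the $k$ starred cells to $E$.
They are consecutive, so the word read in the enlarged set is $w_0$ with
$k$ stars inserted at a single place. These stars join either the initial
stars or the block of some $y\in X_0$. Accordingly, we obtain the diagram
of $\mu/x^k$ or of $\mu y^k/x^k$.

\smallskip
In no case does the total degree or any $\deg_j$ with $j\ge1$ increase, so
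the new monomial $\mu'$ lies in $S$.
\end{proof}

This establishes $4\to2$, and with it Theorem \ref{main}.

\end{document}
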